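\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gl}{\mathbb G_{m,\log}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
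\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short construction of the moduli space\\ of logarithmic abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Kajiwara, Kato, and Nakayama that principally polarized log abelian varieties with level structure have a proper and log smooth fine moduli space, which recovers the toroidal compactifications.
\end{abstract}

\section*{Contents}

\noindent \S\ref{s:main}. Moduli functors and main results

\noindent \S\ref{s:review}. Review of known results

\noindent \S\ref{s:limit}. Limits and completions

\noindent \S\ref{s:mark}. Marked functors and local moduli

\noindent \S\ref{s:locus}. Coincidence locus

\noindent \S\ref{s:rep}. Representability

\noindent \S\ref{s:proper}. Properness

\noindent \S\ref{s:tor}. Comparison with toroidal compactifications

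\section*{Introduction}

Kajiwara, Kato, and Nakayama \cite{KKN7} interpreted the toroidal compactifications of the Siegel moduli space as fine moduli spaces of log abelian varieties. This paper gives a simpler proof of their theorem. For $g\ge1$ and $n\ge3$, it consists of three assertions.

(1) Principally polarized log abelian varieties of dimension $g$ with level $n$ structure are classified by a proper and log smooth log algebraic space in the second sense over $\Z[1/n]$ (Theorem \ref{t:1}).

(2) Those whose local monodromies lie in an admissible fan $\Sigma$ are classified by a proper and log smooth algebraic space with fs log structure (Theorem \ref{t:2}).

(3) The latter is the toroidal compactification of Faltings and Chai \cite{FC} attached to $\Sigma$ (Theorem \ref{t:3}).

The proof in \cite{KKN7} verifies the eleven conditions of Artin's criterion. To this end it develops fppf descent of polarized log abelian varieties, and a deformation theory based on universal additive extensions and log crystalline cohomology. For (3), it builds a log abelian variety from the compactified universal family of \cite{FC}. We use none of these tools.

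Instead we prove that the set of points where two suitably marked families coincide is closed, and we determine the completions of its \emph{reduced} structure (Proposition \ref{p:key}). This needs only an extension theorem over discrete valuation rings. It is enough because the local moduli spaces are normal, flat over $\Z$, and all of the same dimension. An algebraic approximation of one of them then maps to the nearby local moduli spaces by finite birational morphisms, which must be isomorphisms. We thus get an \'etale atlas directly. Normality also gives (3), by Zariski's main theorem.

Like \cite{KKN7}, we start from the earlier parts of the series, notably the algebraization theorem of \cite{KKN6} and its results over discrete valuation rings. What we take from them is stated in Section \ref{s:review}. No result of \cite{KKN7} is used, and the compactifications of \cite{FC} enter only in (3).

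Several ideas below are borrowed. That openness of versality is automatic for unibranch local moduli of constant dimension is due to Artin (\cite{Ar2} Section 3) and was used by Deligne and Rapoport (\cite{DR} III.2). There the diagonal is assumed to be representable; here this comes out at the end. Gluing algebraized boundary charts with the help of normality is the method of \cite{FC} Chapter IV. Our marked functors refine those of \cite{KKN7} Sections 5 and 7, and our use of direct image log structures follows \cite{KKN7} 6.8 and 8.4. The authors of \cite{KKN7} trace their methods to Fujiwara \cite{Fu}. For the PEL case and a proof by a logarithmic form of Artin's criterion, see \cite{PEL}; for the stack without level structure, see \cite{BBHJ}.

Section \ref{s:main} states the theorems. Sections \ref{s:review}--\ref{s:mark} are preparatory. The main argument occupies Sections \ref{s:locus} and \ref{s:rep} and gives (1) and (2) apart from properness, which is treated in Section \ref{s:proper}. Section \ref{s:tor} proves (3).

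\section{Moduli functors and main results}\label{s:main}

Fix $g\ge1$, $n\ge3$, and a lattice $W$ of rank $g$. Put $\Lambda=\Z[1/n]$ and $d=g(g+1)/2$.

\begin{para}
A log scheme means an fs log scheme over $\Lambda$. It is \emph{of finite type} if its underlying scheme is of finite type over $\Lambda$. Subschemes, points, and local rings carry the inverse image log structure. Sheaves are taken for the strict \'etale topology unless the Kummer \'etale (k\'et) topology is specified. We write $\ol M_T=M_T/\mathcal O_T^\times$ additively, and $a\le b$ means $b-a\in\ol M_T$.

For $T$ of finite type, a \emph{closed point} $t$ means a point with values in an algebraic closure of a finite field, and $\hO_{T,t}$ is the completed strict henselization. A functor or a stack is \emph{lfp} (locally of finite presentation) if it takes filtered limits of affine log schemes with strict transition morphisms to colimits.
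\end{para}

\begin{para}\label{spaces}
A log algebraic space \emph{in the first sense} is a quasiseparated algebraic space with an fs log structure. A sheaf $F$ is one \emph{in the second sense} if there is a surjection $F'\to F$ from a space in the first sense which is relatively represented by log \'etale spaces in the first sense (\cite{KKN4} 10.1). It is \emph{log smooth} if $F'$ can be chosen log smooth.

Let $V$ be a complete discrete valuation ring with fraction field $K$, and let $N$ be an fs log structure on $\Spec K$ admitting a chart. The direct image of $N$ on $\Spec V$ is the filtered union of fs log structures which restrict to $N$. Let $F(V,N)$ be the colimit of the values of $F$ on them. As in \cite{KKN4} 17.3 and \cite{KKN7} 8.1, $F$ is \emph{proper} if $F(V,N)\to F(\Spec K,N)$ is always bijective.
\end{para}

\begin{para}
A \emph{principal polarization} of a log abelian variety $A$ over $T$ is a symmetric biextension $p$ of $(A,A)$ by $\Gl$ which on each geometric fiber comes from a principal polarization of the log $1$-motif (see \ref{const}). It defines a symmetric form $b\colon\ol Y\times\ol Y\to\ol M_T^{\gp}$ on the sheaf of lattices $\ol Y$ of $A$. For a geometric point $t$ and a surjection $f\colon W\to\ol Y_t$, let $C_t(f)$ be the rational cone generated by the forms
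$$h\circ b\circ(f\times f),\qquad h\in\Hom(\ol M_{T,t},\N).$$
It is finitely generated and consists of positive semi-definite forms.

An \emph{admissible fan} $\Sigma$ is a fan of finitely generated cones whose support is the set of positive semi-definite symmetric forms $W\times W\to\Q$, and which is stable under $\Aut(W)$ with finitely many orbits. Such fans exist by reduction theory. The \emph{local monodromies} of $(A,p)$ \emph{are in $\Sigma$} if each $C_t(f)$ lies in a cone of $\Sigma$. This does not depend on $f$, since $\Aut(W)$ permutes the surjections $W\to\ol Y_t$ transitively.
\end{para}

\begin{defn}
Let $F(T)$ be the set of isomorphism classes of triples $(A,p,e)$, where $(A,p)$ is a principally polarized log abelian variety of dimension $g$ over $T$ and $e\colon(\Z/n)^{2g}\to A[n]$ is an isomorphism. Let $F_\Sigma\subset F$ be the subfunctor where the local monodromies are in $\Sigma$.
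\end{defn}

On schemes with trivial log structure, both functors are the classical moduli space $\cA_{g,n}$.

\begin{thm}\label{t:1}
$F$ is a proper and log smooth log algebraic space over $\Z[1/n]$ in the second sense.
\end{thm}

\begin{thm}\label{t:2}
For every admissible fan $\Sigma$, the functor $F_\Sigma$ is represented by an algebraic space with fs log structure, proper and log smooth over $\Z[1/n]$.
\end{thm}

\begin{thm}\label{t:3}
The identity of $\cA_{g,n}$ extends to an isomorphism from $F_\Sigma$ to the toroidal compactification $\ol\cA_{g,n}$ attached to $\Sigma$, with the log structure defined by its boundary.
\end{thm}

\section{Review of known results}\label{s:review}

Weak log abelian varieties (\cite{KKN4} 1.6) are needed only in Section \ref{s:limit}. A log abelian variety is a weak one whose geometric fibers are polarizable. References to \cite{KKN6} use the same numbering as \cite{KKN7} does.

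\begin{para}\label{str}
\emph{Structure} (\cite{KKN2} Section 4, \cite{KKN4} Sections 1 and 2). A weak log abelian variety $A$ over $S$ determines a semiabelian scheme $G$, constructible sheaves of lattices $\ol X,\ol Y$, a pairing $\langle\ ,\ \rangle\colon\ol X\times\ol Y\to\Gl/\Gm$, and exact sequences
$$0\to G\to\tilde A\to Q\to0,\qquad 0\to\ol Y\to\tilde A\to A\to0,$$
where $Q=\cHom(\ol X,\Gl/\Gm)^{(\ol Y)}$. Locally on $S$, the sheaves $\ol X,\ol Y$ are quotients of constant lattices $X,Y$, and there are finitely many generators $x_j$ of $X$ and sections $s_j$ of $\ol M_S$ such that $Q$ is the union of the sheaves
$$Q(m)=\{\varphi\in\cHom(X,\Gl/\Gm)\mid -ms_j\le\varphi(x_j)\le ms_j\text{ for all }j\}$$
(\cite{KKN1} 3.4.9). We have $\cHom(A,\Gl)=0$ (\cite{KKN5} Proposition 2.1, Lemma 3.1), so biextensions of $(A,A)$ by $\Gl$ have no nontrivial automorphisms.
\end{para}

\begin{para}\label{const}
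\emph{Constant degeneration} (\cite{KKN2} Theorems 3.4, 4.6 and Section 7, \cite{KKN4} Section 1, \cite{KKN5} Sections 1 and 2). Let $\ol M_S$ be locally constant; this holds if $S$ is Artin local. Then
$$L=[Y\to G_{\log}]\ \longmapsto\ A=G_{\log}^{(Y)}/Y$$
is an equivalence from admissible nondegenerate log $1$-motifs to weak log abelian varieties. Biextensions of $(A,A)$ by $\Gl$ correspond to morphisms $L\to L^*$. Here $G$ is an extension of an abelian scheme $B$ by a torus $H$ with character group $X$. A morphism of log $1$-motifs is determined by its effect on $Y$, $H$, and $B$. On a connected base it is therefore determined by one geometric fiber.

Principally polarized log abelian varieties correspond to log $1$-motifs with a \emph{principal polarization}. This is a symmetric isomorphism $L\to L^*$ which polarizes $B$ and whose lattice part $\phi\colon Y\to X$ has the following property: the form $b(y,y')=\langle\phi(y),y'\rangle$ satisfies $b(y,y)\in\ol M_{S,s}\setminus\{0\}$ for all geometric points $s$ and all $y\ne0$.
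\end{para}

\begin{para}\label{tors}
\emph{Torsion points} (\cite{KKN4} 18.1, 18.9, 18.11). For $m$ invertible on $S$, the sheaf $A[m]$ is k\'et locally isomorphic to $(\Z/m)^{2g}$, and there is a natural k\'et surjection $A[m]\to\ol Y/m$. In the case \ref{const}, the filtration $H[m]\subset G[m]\subset A[m]$ has successive quotients $B[m]$ and $Y/m$. The log inertia group at $s$ acts through $\Hom(\ol M^{\gp}_{S,s},\mu_m)$, an element $\gamma$ acting as the identity plus
$$A[m]\to Y/m\xrightarrow{\ \gamma\circ\langle\ ,\ \rangle\ }\Hom(X,\mu_m)=H[m].$$
By Kummer theory, the same description holds for the torsion $L[m]$ of any log $1$-motif. A polarization defines a Weil pairing on $A[m]$. In the case \ref{const}, as for ordinary $1$-motifs, this induces the Weil pairing of $B[m]$ and the pairing $H[m]\times Y/m\to\mu_m$ given by $\phi$.
\end{para}

\begin{para}\label{lim}
\emph{Limits} (\cite{KKN4} Proposition 9.2, with the correction to its proof in \cite{KKN6}). Weak log abelian varieties and their homomorphisms are lfp.
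\end{para}

\begin{para}\label{gagf}
\emph{Algebraization} (\cite{KKN6} Theorem 6.1, Remark 6.1.1). Let $(R,\m)$ be a complete noetherian local ring with an fs log structure. Principally polarized log abelian varieties over $R$ are equivalent to compatible systems of such over the rings $R/\m^i$.
\end{para}

\begin{para}\label{dvr}
\emph{Discrete valuation rings} (\cite{KKN4} Section 13, \cite{KKN6} Theorem 3.4). Let $V,K,N$ be as in \ref{spaces}.

(a) Passage to the generic fiber is fully faithful on the category of log abelian varieties over $V$, this category being the colimit over the fs log structures in \ref{spaces}.

(b) Let $N$ be trivial, so that $V$ has its standard log structure. For a log abelian variety $A$ over $V$, the log $1$-motifs of the $A\otimes V/\m^i$ are the reductions of the log $1$-motif given by the degeneration data (\cite{FC} Chapters II and III) of the semistable abelian variety $A_K$.
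\end{para}

\begin{para}\label{approx}
\emph{Approximation} (\cite{Ar1} Theorem 1.12). Let $t$ be a closed point of $T$ of finite type, and $\Phi$ an lfp sheaf over $T$. Every element of $\Phi(\hO_{T,t})$ agrees modulo $\m^2$ with a section over an \'etale neighborhood of $t$. Applying this to an equalizer, we see that two sections of $\Phi$ which agree over every $\hO_{T,t}$ are equal.
\end{para}

\begin{para}\label{serre}
\emph{The lemma of Minkowski and Serre.} As $n\ge3$, an automorphism of finite order of a lattice which is trivial modulo $n$ is trivial. The same holds for an automorphism of a polarized abelian variety which is trivial on the $n$-torsion.
\end{para}

\section{Limits and completions}\label{s:limit}

\begin{prop}\label{p:cont}
$F$ is an lfp sheaf, and $F(R)=\varprojlim F(R/\m^i)$ for $R$ as in \ref{gagf}.
\end{prop}

The only delicate point is to spread out a biextension, because $A$ is not quasicompact. We rescale a bounded part of $\tilde A$, a device that comes from \cite{KKN4} Section 9. Compare \cite{KKN5} Proposition 12.8, \cite{KKN7} Proposition 2.6, and \cite{Dual} Proposition 3.5.

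\begin{lem}\label{l:pic}
Let $A$ be a weak log abelian variety over $S$ of finite type. Let $\cP$ be an lfp strictly commutative Picard stack on the big k\'et site of $S$. Then the stack $\cHom(A,\cP)$ of additive morphisms has the same properties.
\end{lem}

\begin{proof}
Only the lfp property needs proof, and we may work locally on $S$. The stack $\cHom(A,\cP)$ is the fiber of $\cHom(\tilde A,\cP)\to\cHom(\ol Y,\cP)$. The target is lfp, since $\ol Y$ has a left resolution by sheaves $\Z[U]$ with $U$ \'etale of finite type over $S$. So it suffices to treat $\tilde A$.

Let $I(m)\subset\tilde A$ be the inverse image of $Q(m)$. The sheaf $Q(m)$ is the quotient of an affine log scheme of finite type by the torus $\cHom(X,\Gm)$, and $I(m)$ is a $G$-torsor over it. Hence $I(m)$ is a quasicompact and quasiseparated sheaf. So are the subsheaves of its powers where prescribed partial sums lie in $I(m)$.

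Let $\cH(m)$ be the stack of morphisms $\psi\colon I(m)\to\cP$ equipped with isomorphisms $\psi(x)+\psi(y)\cong\psi(x+y)$ for $x,y,x+y\in I(m)$, compatible with commutativity and associativity whenever all terms are defined. These data and axioms live on finitely many of the sheaves just described, so $\cH(m)$ is lfp. Since $\cHom(\tilde A,\cP)=\varprojlim_i\cH(n^i)$, it is enough to show that the restriction $\cH(nm)\to\cH(m)$ is an equivalence.

The map $n\colon I(m)\to I(nm)$ is a k\'et $G[n]$-torsor. For $\psi\in\cH(m)$ and $t\in G[n]$, the isomorphisms
$$n\psi(x+t)\cong n\psi(x)+\psi(nt)\cong n\psi(x)$$
form a descent datum, because $\psi$ is additive on $G$. So the rule $\psi'(nx)=n\psi(x)$ defines an object $\psi'$ of $\cH(nm)$. If $nx\in I(m)$, then $ix\in I(m)$ for $0\le i\le n$, and we get an isomorphism $n\psi(x)\cong\psi(nx)$. It respects additivity, since $ix+jy\in I(m)$ for $0\le i,j\le n$ as soon as $nx$, $ny$, and $n(x+y)$ are in $I(m)$. Thus $\psi'$ restricts to $\psi$. The same isomorphism, with $nm$ in place of $m$, shows that the construction recovers any object of $\cH(nm)$ from its restriction.
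\end{proof}

\begin{para}
We prove Proposition \ref{p:cont}. The stack $\cP$ of $\Gl$-torsors is lfp. It is a k\'et stack by \cite{K2} Theorems 3.2 and 5.1 (being lfp reduces this to noetherian bases). By Lemma \ref{l:pic} applied twice, the stack $\cHom(A,\cHom(A,\cP))$ of biextensions is lfp.

Consider a triple $(A,p,e)$ over $S=\varprojlim S_\lambda$, where we may take the $S_\lambda$ of finite type. By \ref{lim}, \ref{tors}, and the above, $A$, the symmetric biextension $p$, and $e$ descend to some $S_\lambda$, essentially uniquely. Stratify $S_\lambda$ so that $\ol M$ is locally constant on each stratum. By \ref{const}, the set where $p$ is a principal polarization is open in each stratum, and its formation commutes with strict base change. This constructible set contains the image of $S$, hence the image of some $S_\mu$. So the stack of triples is lfp.

By \ref{gagf} and \ref{tors}, triples over $R$ are equivalent to compatible systems of triples over the $R/\m^i$. It remains to see that an automorphism of a triple is trivial. By what precedes, \ref{approx}, and \ref{const}, we may work over a geometric point. The automorphism preserves a positive definite form on $Y$ and a polarization of $B$, and it is trivial on $Y/n$ and on $B[n]$. By \ref{serre} it is trivial on $Y\cong X$ and on $B$, hence trivial. \qed
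\end{para}

\section{Marked functors and local moduli}\label{s:mark}

\begin{para}
For a triple $(A,p,e)$, let $\rho\colon(\Z/n)^{2g}\to\ol Y/n$ be the surjection given by $e$ and \ref{tors}. A \emph{label} $c=(\sigma,\pi)$ consists of a finitely generated cone $\sigma$ of positive semi-definite rational forms on $W$ and a homomorphism $\pi\colon(\Z/n)^{2g}\to W/n$. A \emph{$c$-marking} of the triple is a surjection $f\colon W\to\ol Y$ such that
$$f\pi=\rho,\qquad C_t(f)\subset\sigma\ \text{ for all }t.$$
Let $F_c$ be the sheaf of $c$-marked triples.

Put $P_\sigma=\sigma^\vee\cap\Sym^2W$ and $\cI_\sigma(T)=\Hom(P_\sigma,\Gamma(T,\ol M_T))$. This functor is represented by the toric stack $[\Spec\Lambda[P_\sigma]/\Spec\Lambda[P_\sigma^{\gp}]]$ with its natural log structure (\cite{Ol} Proposition 5.17). Hence, if $U$ and $U'$ are strict over $\cI_\sigma$, then $U\times_{\cI_\sigma}U'$ is strict over both, and affine of finite type over $U\times U'$.

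Log inertia acts trivially on $A[n]$, so $b$ is divisible by $n$ by \ref{tors}. For a surjection $f$, put $\beta=\frac1n\,b\circ(f\times f)$. The condition on the cones $C_t(f)$ says that $\beta(P_\sigma)\subset\ol M$. We obtain a morphism
$$\beta\colon F_c\to\cI_\sigma.$$
\end{para}

\begin{lem}\label{l:mark}
$(1)$ The morphisms $F_c\to F$ are relatively represented by log \'etale spaces in the first sense, and they cover $F$.

$(2)$ Those with $\sigma\in\Sigma$ give strict \'etale morphisms $F_c\to F_\Sigma$, and finitely many of them cover $F_\Sigma$.

$(3)$ Proposition \ref{p:cont} holds for $F_c$.
\end{lem}

\begin{proof}
Take a triple over $T$. Since $\ol Y$ is constructible, the surjections $f$ with $f\pi=\rho$ form a quasiseparated strict \'etale algebraic space over $T$. Locally on it, lift $\beta$ to $\Sym^2W\to P^{\gp}$ for a chart $P$. Let $P'\subset P^{\gp}$ be the saturation of $P+\beta(P_\sigma)$. The condition $\beta(P_\sigma)\subset\ol M$ is represented by the base change along the log \'etale morphism $\Spec\Lambda[P']\to\Spec\Lambda[P]$. At a geometric point $t$, choose any $f$, lift $\rho$ to some $\pi$, and take $\sigma\supset C_t(f)$. This marking extends to a neighborhood, which proves (1).

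In (2), $\beta$ locally lies in $\cI_{\sigma'}$ for some $\sigma'\in\Sigma$. Since $\sigma\cap\sigma'$ is a face of $\sigma'$, the condition of lying in $\cI_\sigma$ is open. One $\sigma$ from each $\Aut(W)$-orbit, with all $\pi$, suffices to cover.

Finally, (3) follows from (1) and the fact that, over a strictly local base, markings correspond bijectively to markings of the closed fiber.
\end{proof}

The next proposition is essentially \cite{KKN6} Theorem 2.4, and the space in it is the usual boundary chart of \cite{FC} Chapter IV. We give the argument because we need the strictness.

\begin{prop}\label{p:local}
Fix a label $c$. There are a separated log algebraic space $\Xi$ in the first sense, of finite type and log smooth of pure relative dimension $d$ over $\Lambda$, a strict morphism $\Xi\to\cI_\sigma$, and a reduced closed subspace $Z\subset\Xi$ with $\ol M_Z$ locally constant, such that
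$$F_c(T)=\{T\to\Xi\text{ with set-theoretic image in }Z\}$$
whenever $\ol M_T$ is locally constant. This is functorial in $T$ and compatible with the morphisms to $\cI_\sigma$.
\end{prop}

\begin{proof}
For a face $\tau$ of $\sigma$, let $Y_\tau$ be the quotient of $W$ by the common radical of the forms in $\tau$, and let $r$ be its rank. We regard $\tau$ as a cone of forms on $Y_\tau$. Say that a section of $F_c$ has \emph{type} $\tau$ at $t$ if $\tau$ is the smallest face containing $C_t(f)$. Then $f$ identifies $Y_\tau$ with $\ol Y_t$. The type is locally constant if $\ol M_T$ is.

A log $1$-motif with lattice $Y_\tau$, together with a symmetric isomorphism to its dual which polarizes the abelian part, amounts to a triple $(B,v,q)$ (\cite{KKN2} Section 2). Here $B$ is a principally polarized abelian scheme, of dimension $g-r$ in our case, $v\colon Y_\tau\to B$ is a homomorphism, and $q$ is a symmetric trivialization of the $\Gl$-biextension of $Y_\tau\times Y_\tau$ induced by the Poincar\'e biextension. The form $b$ is the class of $q$ modulo $\Gm$.

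The symmetric $\Gm$-trivializations form a $\Hom(\Sym^2Y_\tau,\Gm)$-torsor over the smooth stack of pairs $(B,v)$. Let $\cT_\tau$ be its affine torus embedding defined by $\tau$, with the toric log structure. It classifies the triples such that $b$ sends $\tau^\vee\cap\Sym^2Y_\tau$ into $\ol M$. Its closed stratum is the locus of type $\tau$, and there the positivity in \ref{const} holds. It is a separated log smooth Deligne--Mumford stack of finite type, of relative dimension
$$\tfrac12(g-r)(g-r+1)+r(g-r)+\tfrac12r(r+1)=d.$$

Let $\Xi_\tau\to\cT_\tau$ be the finite k\'et cover of isomorphisms $(\Z/n)^{2g}\cong L[n]$. An automorphism of a point of $\Xi_\tau$ is an automorphism of $(B,v)$ trivial on $B[n]$. So $\Xi_\tau$ is an algebraic space by \ref{serre}. At a point $x$ of $\cT_\tau$, the map $b\colon\Sym^2Y_\tau\to\ol M^{\gp}_x$ is surjective. By \ref{tors}, the group $\Hom(\ol M^{\gp}_x,\mu_n)$ thus acts freely on the level structures. Hence the stalks of $\ol M$ at the points above $x$ are $\frac1n\ol M_x$. This means that $b/n$ is a strict morphism from $\Xi_\tau$ to the open substack $\cI_\tau$ of $\cI_\sigma$.

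In the reduced inverse image of the closed stratum, let $Z_\tau$ be the open and closed part where $f\pi=\rho$. By \ref{const}, the spaces $\Xi=\coprod\Xi_\tau$ and $Z=\coprod Z_\tau$ have the required property.
\end{proof}

\begin{para}\label{formal}
The diagonal $\Xi\to\Xi\times_{\cI_\sigma}\Xi$ is a strict closed immersion. This has two consequences.

(a) Let $\ol M_T$ be locally constant, and let $\xi,\eta\in F_c(T)$ satisfy $\beta(\xi)=\beta(\eta)$. Then the condition $\xi=\eta$ is represented by a closed subscheme of $T$.

(b) Let $R$ be a complete noetherian local ring with algebraically closed residue field and an fs log structure. By Lemma \ref{l:mark} (3), elements of $F_c(R)$ correspond to morphisms $\Spec R\to\Xi$ sending the closed point into $Z$. We call these \emph{classifying morphisms}; they are functorial for local morphisms. If $\beta(\xi)=\beta(\eta)$, the equalizer of the classifying morphisms of $\xi$ and $\eta$ is a closed subscheme
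$$D(\xi,\eta)\subset\Spec R.$$
For $R'$ of the same kind, a local morphism $\Spec R'\to\Spec R$, strict or not, equalizes $\xi$ and $\eta$ if and only if it factors through $D(\xi,\eta)$.
\end{para}

\section{Coincidence locus}\label{s:locus}

\begin{lem}\label{l:inj}
In the notation of \ref{spaces}, $F(V,N)\to F(\Spec K,N)$ is injective.
\end{lem}

\begin{proof}
By \ref{dvr} (a), we need only compare two polarizations and two level structures on the same $A$ which agree over $K$. The level structures agree, being maps of k\'et locally constant sheaves on a connected base. So do the Weil pairings on all $A[n^i]$. On the closed fiber, these pairings determine the maps $B\to B^*$ and $Y\to X$ by \ref{tors}. Hence the polarizations agree over every $V/\m^i$ by \ref{const}, and over $V$ by \ref{gagf}.
\end{proof}

\begin{lem}\label{l:trait}
Let $S$ be the spectrum of a complete discrete valuation ring with algebraically closed residue field, with any fs log structure. If $\xi,\eta\in F_c(S)$ agree at the generic point and $\beta(\xi)=\beta(\eta)$, then $\xi=\eta$.
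\end{lem}

\begin{proof}
The log structure of $S$ maps to the direct image of its generic fiber. By Lemma \ref{l:inj}, the two triples become isomorphic over some $S'\to S$ which is the identity on underlying schemes. Let $f,f'\colon W\to Y$ be the two markings at the closed point of $S'$. Composing $b$ with a homomorphism $h\colon\ol M\to\N$ such that $h^{-1}(0)=0$ gives a positive definite form $a$ on $Y$, and $f^*a=f'^*a$. So $f'=\gamma f$ with $\gamma$ in the finite group $\Aut(Y,a)$. Now $\gamma\rho=f'\pi=\rho$ and $\rho$ is surjective, so $\gamma=1$ by \ref{serre}.

Thus $\xi=\eta$ over $S'$. By \ref{formal} (b), $S'\to S$ factors through the closed subscheme $D(\xi,\eta)$, which must then be all of $S$.
\end{proof}

\begin{rem}
This is the purpose of $\pi$. Without it, $f$ and $-f$ would be markings with the same $\beta$ which agree exactly where $A$ does not degenerate.
\end{rem}

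\begin{prop}\label{p:key}
Let $T$ be of finite type, and let $\xi,\eta\in F_c(T)$ satisfy $\beta(\xi)=\beta(\eta)$. The set $E$ of points of $T$ at which $\xi=\eta$ is closed. Give it the reduced structure. Then for each closed point $t$ of $E$,
$$\Spec\hO_{E,t}=(D_t)_{\red},$$
where $D_t$ is the subscheme $D(\xi,\eta)$ of $\Spec\hO_{T,t}$.
\end{prop}

\begin{proof}
Stratify $T$ so that $\ol M$ is locally constant on each stratum. By \ref{formal} (a), $E$ is constructible. By Lemma \ref{l:trait}, it is stable under specialization. So it is closed.

Since $\xi=\eta$ over $D_t$, the image of $D_t$ lies in $E$. Hence $(D_t)_{\red}\subset\Spec\hO_{E,t}$. Conversely, let $\mathfrak p$ be a minimal prime of $\hO_{E,t}$. Choose an injective local homomorphism from $\hO_{E,t}/\mathfrak p$ to a complete discrete valuation ring $V$ with algebraically closed residue field. By Lemma \ref{l:trait}, $\xi=\eta$ over $V$. So the ideal of $D_t$ maps to zero in $V$, and hence into $\mathfrak p$. As $\hO_{E,t}$ is reduced by excellence, we get $\Spec\hO_{E,t}\subset(D_t)_{\red}$.
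\end{proof}

\section{Representability}\label{s:rep}

\begin{prop}\label{p:rep}
$F_c$ is a log smooth log algebraic space in the first sense, of finite type over $\Lambda$ and strict over $\cI_\sigma$.
\end{prop}

The following lemma takes the place of deformation theory.

\begin{lem}\label{l:alg}
Let $R\to R'$ be a local homomorphism of complete noetherian local domains of the same dimension and with the same residue field $k$. Assume that $R$ is normal of characteristic zero and that $R'\widehat\otimes_RR'\to R'$ has nilpotent kernel. Then $R\to R'$ is an isomorphism.
\end{lem}

\begin{proof}
Put $R_0=R'/\m_RR'$. Then $2\dim R_0=\dim(R_0\widehat\otimes_kR_0)=\dim R_0$. So $R_0$ is artinian and $R'$ is finite over $R$. The homomorphism is injective because the dimensions agree. By the assumption on the kernel, the extension of fraction fields is purely inseparable, hence trivial. Since $R$ is normal, $R=R'$.
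\end{proof}

\begin{para}\label{patch}
We prove Proposition \ref{p:rep} in \ref{patch}--\ref{atlas}. A \emph{patch} is an affine log scheme $U$, strict \'etale over $\Xi$, with a morphism $U\to F_c$ over $\cI_\sigma$. At a closed point $u$ of $U$, the classifying morphism gives a point $z(u)$ of $Z$ and a homomorphism
$$\theta_u\colon\hO_{\Xi,z(u)}\to\hO_{U,u}.$$
The classifying morphism is strict, since both sides are strict over $\cI_\sigma$. It need not be induced by the given map $U\to\Xi$. Both rings are complete local rings of $\Xi$, which is \'etale locally toric over $\Lambda$. So they are normal domains of characteristic zero and dimension $d+1$. We call the patch \emph{good} if every $\theta_u$ is an isomorphism.

For two patches $U,U'$, apply Proposition \ref{p:key} to the two sections of $F_c$ over $U\times_{\cI_\sigma}U'$. We get a reduced closed subscheme $E(U,U')$. By Proposition \ref{p:local} and strictness, a pair $(u,u')$ of closed points lifts to $E(U,U')$ exactly when $z(u)=z(u')$, and the lift $x$ is then unique. Write $z$ for this common point. A pair of points of $U$ and $U'$ with values in an Artin local ring has the same image in $F_c$ exactly when the classifying morphisms agree. Hence
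\begin{equation*}\tag{$*$}
D_x=\Spec\bigl(\hO_{U,u}\,\widehat\otimes_{\hO_{\Xi,z}}\,\hO_{U',u'}\bigr),
\qquad \Spec\hO_{E(U,U'),x}=(D_x)_{\red}.
\end{equation*}
\end{para}

\begin{para}\label{good}
We show that every closed point $z$ of $Z$ is $z(u)$ for a point $u$ of a good patch.

By \ref{formal} (b), there is a tautological section of $F_c\times_{\cI_\sigma}\Xi$ over $\hO_{\Xi,z}$. Approximating it by \ref{approx}, we get a patch $U$ and a point $u$ above $z$ such that $z(u)=z$ and $\theta_u$ is the identity modulo $\m^2$. Then $\theta_u$ is a surjective endomorphism of a noetherian ring, hence an isomorphism.

Consider the diagonal closed immersion $\Delta\colon U\to E(U,U)$. By $(*)$, it induces an isomorphism of complete local rings at $u$. After shrinking $U$ around $u$, it is therefore an open immersion. At any closed point $u'$ of $U$, the formula $(*)$ now says that $\theta_{u'}$ satisfies the assumptions of Lemma \ref{l:alg}. So $U$ is good.
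\end{para}

\begin{para}\label{atlas}
The good patches cover $F_c$. To see this, it suffices to consider a section over some $T$ of finite type. At a closed point $t$, its classifying morphism factors through some $\Spec\hO_{\Xi,z}$. By \ref{good}, the section lifts over $\hO_{T,t}$ to a good patch. By \ref{approx}, it lifts over an \'etale neighborhood of $t$.

Let $U,U'$ be good, and put $E=E(U,U')$. By $(*)$, each $D_x$ is reduced and both projections from $E$ are strict \'etale. We claim that $E=U\times_{F_c}U'$. The two sections agree over each $\hO_{E,x}$, hence over $E$ by \ref{approx}. Conversely, suppose that they agree after a base change $T\to U\times_{\cI_\sigma}U'$, where we may assume $T$ of finite type. Then each $\Spec\hO_{T,t}$ maps into some $D_x=\Spec\hO_{E,x}$, so $T$ maps into $E$.

The morphism of schemes underlying $E\to U\times U'$ is unramified and injective on closed points, so it is a monomorphism. It is also of finite type. Thus $F_c$ is the quotient of the disjoint union of the good patches by a strict \'etale equivalence relation, and is a log algebraic space in the first sense. It is log smooth and strict over $\cI_\sigma$ because the patches are. It is quasicompact because the morphism $Z\to F_c$ given by Proposition \ref{p:local} is surjective on points. \qed
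\end{para}

\begin{para}\label{pf12}
{\sc Proof of Theorems \ref{t:1} and \ref{t:2} apart from properness.} For $F$, combine Proposition \ref{p:rep} with Lemma \ref{l:mark} (1).

By Lemma \ref{l:mark} (2), $F_\Sigma$ is the quotient of a finite disjoint union of spaces $F_c$ by the strict \'etale groupoid formed by the $F_c\times_FF_{c'}$. We must check that the underlying groupoid is quasicompact and has trivial stabilizers. Note that $\Aut(Y_\tau,\tau)$ is finite for each $\tau$. Indeed, it fixes the sum of the primitive integral generators of the rays of $\tau$, which is a positive definite form on $Y_\tau$.

Let $x$ be a geometric point of $F_c$ coming from $Z_\tau$. By strictness, $C_x(f)=\tau$. The points of $F_c\times_FF_{c'}$ above $x$ are the $c'$-markings $f'\colon W\to Y_\tau$. The cone $C_x(f')$ is a translate of $\tau$, so it belongs to $\Sigma$ and is a face $\tau'$ of the cone of $c'$. Thus $f'$ is given by one of the finitely many isomorphisms $(Y_{\tau'},\tau')\cong(Y_\tau,\tau)$. So the pullback of $F_c\times_FF_{c'}$ to $Z_\tau$ is a finite union of open subspaces of $Z_\tau$. This proves quasicompactness.

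An element of the stabilizer of $x$ is an automorphism of the log structure of $x$ which fixes its image in $F$. It changes $f$ by some $\gamma\in\Aut(Y_\tau,\tau)$ with $\gamma\rho=\rho$. By \ref{serre}, $\gamma=1$. So the automorphism commutes with the strict morphism $x\to F_c$, and is trivial.

Therefore $F_\Sigma$ is a log smooth log algebraic space in the first sense, of finite type. Its locus of trivial log structure is $\cA_{g,n}$. Since it is log regular, it is normal, $\cA_{g,n}$ is dense in it, and its log structure is the one defined by the boundary (\cite{K1} Theorems 4.1 and 11.6). \qed
\end{para}

\section{Properness}\label{s:proper}

\begin{lem}\label{l:ext}
Let $V$ be a complete discrete valuation ring with algebraically closed residue field, fraction field $K$, and the standard log structure. Every $a\in\cA_{g,n}(K)$ extends to an element of $F_\Sigma(V)$, whose closed fiber is given by the reduction of the polarized degeneration data of $a$.
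\end{lem}

\begin{proof}
The abelian variety is semistable by Raynaud's criterion (\cite{SGA7} IX 4.7). By \cite{FC} Chapters II and III, semistable principally polarized abelian varieties over $K$ are equivalent to degeneration data. These are triples $(B,v,q)$ on a lattice $Y$, with $(B,v)$ defined over $V$, with $q$ defined over $K$, and with $\mathrm{ord}(q)$ positive definite. Since $\Gl(V)=K^\times$, the data of $a$ form a principally polarized log $1$-motif $L$ over $V$.

Algebraize its reductions by \ref{gagf} to get $(A,p)$. By \ref{dvr} (b), $L$ gives the degeneration data of $A_K$. The polarization of $L$ attached to $p_K$ is the given one. Indeed, in \cite{FC} Chapter III, Sections 7 and 8, just as in \ref{tors}, the action of inertia determines the map from the Tate module to $Y\otimes\Z_\ell$ for a prime $\ell\mid n$, and the Weil pairing then determines $Y\to X$ and $B\to B^*$. So $(A_K,p_K)$ is the polarized abelian variety of $a$.

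The level structure extends by \ref{tors}, because the Galois group of $K$ surjects onto the k\'et fundamental group of $V$. Each cone $C_t(f)$ is at most a ray, so it lies in a cone of $\Sigma$.
\end{proof}

\begin{para}
We prove that $F_\Sigma$ is proper, using the valuative criteria for quasiseparated algebraic spaces of finite type over $\Lambda$. It suffices to consider complete discrete valuation rings $V$ with algebraically closed residue field.

Let $x_1,x_2\colon\Spec V\to F_\Sigma$ be morphisms of underlying spaces which agree on $\Spec K$, and let $N$ be the inverse image log structure there. Both $x_i^*M$ map to the direct image of $N$. So the $x_i$ underlie two elements of $F_\Sigma(V,N)$ with the same generic fiber. These are equal by Lemma \ref{l:inj}. Hence $F_\Sigma$ is separated.

For a separated space, the existence part of the criterion need only be checked on $K$-points of a dense open subspace (\cite{DM} Theorem 4.19 and the remark following it). For $\cA_{g,n}$ this is Lemma \ref{l:ext}. Theorem \ref{t:2} is proved.
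\end{para}

\begin{para}
We prove that $F$ is proper. Let $V,K,N$ be as in \ref{spaces}, and put $s=(\Spec K,N)$. By Lemma \ref{l:inj}, it remains to extend a given $\xi\in F(s)$.

Choose an admissible fan $\Sigma$. Choose also $s'\to s$, the identity on underlying schemes, with $\ol M_{s'}=\N$. The pullback $\xi'$ of $\xi$ lies in $F_\Sigma(s')$. Since $F_\Sigma$ is proper, the morphism underlying $\xi'$ extends to $\Spec V$. Let $S$ be $\Spec V$ with the inverse image log structure. We obtain $\zeta\in F(S)$ and a morphism $s'\to S$ which pulls $\zeta$ back to $\xi'$.

The Galois group of the residue field of $V$ acts on the closed stalk of $\ol Y$ through a finite quotient, and trivially modulo $n$. So it acts trivially. As $V$ is henselian, there are a surjection $f\colon W\to\ol Y$ over $S$ and a $\pi$ with $f\pi=\rho$. They induce the same data for $\xi'$, and so for $\xi$, which has the same $\ol Y$ and $\rho$. For $c=(\sigma,\pi)$ with $\sigma$ large enough, $\xi$ and $\zeta$ thus lift to sections of $F_c$ which agree over $s'$.

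Consequently the morphism of spaces underlying $s\to F_c$ extends to $x\colon\Spec V\to F_c$. By adjunction, $x^*M$ maps to the direct image of $N$. Since $x^*M$ has a chart by $P_\sigma$, this map factors through one of the fs log structures of \ref{spaces}. We get an element of $F(V,N)$ extending $\xi$. Theorem \ref{t:1} is proved.
\end{para}

\section{Comparison with toroidal compactifications}\label{s:tor}

Our level structures are not required to be symplectic. So $\cA_{g,n}$ is a finite disjoint union of copies of the space over $\Z[1/n,\zeta_n]$ considered in \cite{FC}, and $\ol\cA_{g,n}$ is understood accordingly.

\begin{para}\label{FCprop}
Let $k$ be an algebraic closure of a finite field over $\Lambda$. A \emph{boundary datum} is an isomorphism class of triples $(Y_\tau,\tau,z)$, where $\tau\in\Sigma$ and $z$ is a $k$-point of the closed stratum of $\cT_\tau$ (see the proof of Proposition \ref{p:local}). The case $\tau=0$ is allowed.

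Let $V$ be a complete discrete valuation ring with residue field $k$, and let $a\in\cA_{g,n}(K)$ have degeneration data $(B,v,q)$ on $Y$. Choose a surjection $W\to Y$, and let $\tau\in\Sigma$ be the cone with $\mathrm{ord}(q)$ in its interior. Then $(B,v,q)$ is a $V$-point of $\cT_\tau$, and its closed point defines a boundary datum $\delta(a)$.

We use only two properties of $\mathcal X=\ol\cA_{g,n}$.

(i) $\mathcal X$ is a normal proper algebraic space containing $\cA_{g,n}$ as a dense open subspace.

(ii) There is a map $\delta$ with finite fibers from $\mathcal X(k)$ to the set of boundary data which sends the specialization of each $a$ as above to $\delta(a)$.

Both are part of the construction (\cite{FC} Chapter IV, Theorems 5.7 and 6.7). For (ii), recall that there are finitely many strata, each finite over the closed stratum of some $\cT_\tau$. On the completion along a stratum, the semiabelian scheme is given by Mumford's construction applied to the tautological degeneration data.
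\end{para}

\begin{para}
{\sc Proof of Theorem \ref{t:3}.} The space $F_\Sigma$ satisfies (i) by Theorem \ref{t:2} and \ref{pf12}. It also satisfies (ii). Indeed, a section of $F_\Sigma$ over a log point with underlying scheme $\Spec k$ has a boundary datum, given by its type and its log $1$-motif. This datum is unchanged by pullback along $k$-morphisms of such log points. The resulting map $\delta$ on $k$-points has finite fibers, because finitely many $Z_\tau$ cover $F_\Sigma$, each is finite over $\cT_\tau$, and $\Aut(Y_\tau,\tau)$ is finite. The compatibility with specialization is Lemma \ref{l:ext}.

Let $\Gamma$ be the reduced closure of the diagonal copy of $\cA_{g,n}$ in $F_\Sigma\times\ol\cA_{g,n}$. Every closed point $(x,x')$ of $\Gamma$ is the specialization of some $a\in\cA_{g,n}(K)$ as in \ref{FCprop}: normalize a one-dimensional integral quotient of its complete local ring whose generic point is not in the boundary. So $\delta(x)=\delta(a)=\delta(x')$. By (ii), both projections from $\Gamma$ have finite fibers over closed points. They are proper, hence finite. They are also birational with normal targets, hence isomorphisms.

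The resulting isomorphism $F_\Sigma\cong\ol\cA_{g,n}$ is the identity on $\cA_{g,n}$. It respects the log structures, since both are defined by the boundary. \qed
\end{para}

\begin{thebibliography}{KKN9}

\bibitem[Ar1]{Ar1} M.\ Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ.\ Math.\ IH\'ES 36 (1969).

\bibitem[Ar2]{Ar2} M.\ Artin, \emph{Algebraization of formal moduli I}, in Global Analysis, Univ.\ of Tokyo Press, 1969.

\bibitem[BBHJ]{BBHJ} A.\ M.\ Botero, J.\ I.\ Burgos Gil, D.\ Holmes, and R.\ de Jong, \emph{Pure extension of the theta divisor over the moduli space of abelian varieties}, arXiv:2602.22162.

\bibitem[DM]{DM} P.\ Deligne and D.\ Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ.\ Math.\ IH\'ES 36 (1969).

\bibitem[DR]{DR} P.\ Deligne and M.\ Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Lecture Notes in Math.\ 349, Springer, 1973.

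\bibitem[FC]{FC} G.\ Faltings and C.-L.\ Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fu]{Fu} K.\ Fujiwara, \emph{Arithmetic compactifications of Shimura varieties (I)}, preprint.

\bibitem[KKN1]{KKN1} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Logarithmic abelian varieties, Part I: Complex analytic theory}, J.\ Math.\ Sci.\ Univ.\ Tokyo 15 (2008).

\bibitem[KKN2]{KKN2} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math.\ J.\ 189 (2008).

\bibitem[KKN4]{KKN4} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Logarithmic abelian varieties, Part IV: Proper models}, Nagoya Math.\ J.\ 219 (2015).

\bibitem[KKN5]{KKN5} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Logarithmic abelian varieties, Part V: Projective models}, Yokohama Math.\ J.\ 64 (2018).

\bibitem[KKN6]{KKN6} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Logarithmic abelian varieties, Part VI: Local moduli and GAGF}, Yokohama Math.\ J.\ 65 (2019).

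\bibitem[KKN7]{KKN7} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Logarithmic abelian varieties, Part VII: Moduli}, Yokohama Math.\ J.\ 67 (2021); arXiv:2009.08178.

\bibitem[KKNa]{PEL} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Moduli of logarithmic abelian varieties with PEL structure}, arXiv:2205.10985.

\bibitem[KKNb]{Dual} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, \emph{Duals of log abelian varieties}, arXiv:2607.10078.

\bibitem[K1]{K1} K.\ Kato, \emph{Toric singularities}, Amer.\ J.\ Math.\ 116 (1994).

\bibitem[K2]{K2} K.\ Kato, \emph{Logarithmic structures of Fontaine--Illusie II. Logarithmic flat topology}, Tokyo J.\ Math.\ 44 (2021).

\bibitem[Ol]{Ol} M.\ Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 36 (2003).

\bibitem[SGA7]{SGA7} A.\ Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math.\ 288, Springer, 1972.

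\end{thebibliography}
\end{document}
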